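\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\title{Tight bounds for balanced Voronoi cells and interference\\ among moving points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points that move in $\RR^d$ along polynomial trajectories of bounded degree. De~Carufel et al.\ found a fixed subset of $O(k\log k)$ points whose Voronoi cells always contain $O(n/k)$ points. We show that $O(k)$ points suffice if the subset may be chosen anew $k$ times. More generally, when time may be split into $T$ intervals with one subset for each, the optimal size is $\Theta(\min\{n,k\log(2+k/T)\})$, for all $n$, $k$ and $T$. We also show that, for a fixed set, the logarithm remains necessary even if the sites may follow arbitrary trajectories of bounded degree. Both lower bounds hold for linear motion on a line. As applications, we reduce the interference of $n$ moving sensors from $O(\sqrt{n\log n})$ to the optimal $O(\sqrt n)$, and we prove that weak $\eps$-nets for strips in the plane have worst-case size $\Theta(\frac1\eps\log\frac1\eps)$.
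\end{abstract}

\section{Introduction}

Suppose that $n$ clients move in $\RR^d$, each coordinate being a polynomial of bounded degree in time. Some clients are to act as facilities, and everyone uses the nearest facility. How many facilities are needed so that none ever serves more than $n/k$ clients?

De~Carufel, Katz, Korman, van~Renssen, Roeloffzen and Smorodinsky~\cite{DC} proved that a fixed set of $O(k\log k)$ facilities is enough, whereas counting gives a lower bound of $\Omega(k)$. They also related the question, by duality, to $\eps$-nets in the plane. Through this relation, a recent theorem of Hoshen and Samotij~\cite{HS} shows that $k\log k$ is the right order for infinitely many $k$. To use fewer facilities one must therefore relax one of two requirements: that the facilities never change, or that they are clients. We determine the effect of each relaxation.

Our main result concerns the first. If time may be divided into $T$ phases, each with its own facilities, then the number of facilities needed per phase is
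\[
\Theta\bigl(\min\{n,\;k\log(2+k/T)\}\bigr).
\]
The case $T=1$ is the bound of~\cite{DC}, and at $T=k$ the logarithm disappears. The second relaxation, in contrast, gains only a constant factor. Fixed facilities that follow any trajectories of bounded degree must still number $\Omega(\min\{n,k\log k\})$.

The first result gives a connected network on $n$ moving sensors with interference $O(\sqrt n)$ at all times and $O^*(n^{3/2})$ combinatorial changes, where $O^*$ hides a factor depending on the inverse Ackermann function. Both bounds improve those of~\cite{DC} by a factor of $\sqrt{\log n}$, and the interference is optimal. For $d\ge3$ the best earlier bound we know of is $O(\sqrt{n\log n})$, even for stationary sensors~\cite{HT,DM}. The second result gives the optimal lower bound on weak $\eps$-nets for strips, rectangles and triangles in the plane.

Section~\ref{sec-prelim} contains definitions and earlier results. Section~\ref{sec-guards} develops the geometric tool behind the upper bound, and Section~\ref{sec-main} proves the main result. Section~\ref{sec-free} treats facilities that need not be clients. The applications are in Sections~\ref{sec-interference} and~\ref{sec-other}, and Section~\ref{sec-conclusion} lists what remains open.

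\section{Preliminaries and Previous Work}\label{sec-prelim}

Throughout, $d,s\ge1$ are fixed, and implicit constants may depend on them. A \emph{moving point} is a map $p\colon[0,\infty)\to\RR^d$ whose coordinates are polynomials of degree at most $s$. For a set $P$ of moving points we write $P(t)=\{p(t):p\in P\}$. General position is not assumed.

\begin{definition}
A nonempty set $N$ of moving points \emph{$k$-balances} a set $P$ of $n$ moving points at time $t$ if, for every $q\in\RR^d$, at most $n/k$ points $p\in P$ satisfy
\[
0<|p(t)-q|\le\dist(p(t),N(t)).
\]
\end{definition}

In that case, for every finite $S\subset\RR^d$, each closed cell of the Voronoi diagram of $N(t)\cup S$ contains at most $n/k$ clients besides those located exactly at its site. This is the property established in~\cite{DC}. The exception is needed because coinciding clients cannot be separated.

\subsection*{Strong and weak $\eps$-nets}

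An \emph{$\eps$-net} of a hypergraph on a finite set $V$ is a subset of $V$ that meets every edge of size at least $\eps|V|$. Haussler and Welzl~\cite{HW} proved that bounded VC-dimension guarantees an $\eps$-net of size $O(\frac1\eps\log\frac1\eps)$. De~Carufel et al.\ applied this to moving points. We need the following case.

\begin{theorem}[\cite{HW,DC}]\label{thm-net}
Let $B$ be a finite set of moving points and $0<\eps\le1/2$. There is a subset of $B$ of size $O(\frac1\eps\log\frac1\eps)$ that, at every time, meets every open ball containing at least $\eps|B|$ members of $B$.
\end{theorem}

Indeed, the condition $|p(t)-x|^2<\rho^2$ is linear in the coefficients of $p$ and their pairwise products, so the VC-dimension is bounded.

For points and lines in the plane, Alon~\cite{Alon} gave the first superlinear lower bound. It was improved in~\cite{BSol,BSam}, and Hoshen and Samotij~\cite{HS} reached $\Omega(\frac1\eps\log\frac1\eps)$. A \emph{weak} $\eps$-net may use arbitrary points of the plane. The example of~\cite{HS} does not bound weak nets, since $O(1/\eps)$ grid points meet all the lines it uses. For weak nets with respect to lines or strips, the best earlier bound we know of is $\Omega(\frac1\eps\log\log\frac1\eps)$, by Balogh and Solymosi~\cite{BSol}. Larger bounds are known for the richer family of all convex sets~\cite{BMN,BBZ}.

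\subsection*{Probabilistic tools}

Besides the inequalities of Markov, Chebyshev and Chernoff, we use the following bound~\cite{Maurer}. If $Y_1,\dots,Y_m$ are independent copies of a nonnegative variable $Y$ with $0<\EE Y^2<\infty$, then
\begin{equation}\label{eq-tail}
\Pr\Bigl[\sum_i Y_i\le \tfrac m2\,\EE Y\Bigr]\le\exp\Bigl(-\frac{m(\EE Y)^2}{8\,\EE Y^2}\Bigr).
\end{equation}
Section~\ref{sec-free} also uses a special case of the container lemma of Balogh and Samotij.

\begin{theorem}[{\cite[Theorem 1.1]{BSam}}]\label{thm-container}
Consider a $K$-uniform hypergraph with $v$ vertices and $e>0$ edges. Let $q\in(0,1)$ satisfy $qv\ge2\cdot10^8K^7$. Suppose that, for $1\le j\le K$, any $j$ vertices lie together in at most
\[
2K\Bigl(\frac{q}{10^6K^5}\Bigr)^{j-1}\frac ev
\]
edges. Then there is a map $\varphi$ between vertex sets such that every independent set $G$ has a subset $S$ with $|S|\le qv$, $G\subseteq S\cup\varphi(S)$ and $|\varphi(S)|\le(1-\frac1{2000K^5})v$.
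\end{theorem}

\section{Guard sets for moving points}\label{sec-guards}

Fix finitely many hyperplanes through the origin that divide $\RR^d\setminus\{0\}$ into relatively open cones of angular diameter at most $30^\circ$. Call these cones \emph{sectors}, and let $\chi$ be their number. Since $2\cos30^\circ>3/2$,
\begin{equation}\label{eq-sector}
\text{if $u,v$ lie in one sector and $|v|\le\tfrac32|u|$, then $|u-v|<|u|$.}
\end{equation}
Narrow cones play the same role in~\cite{HT,DC}.

A finite set of \emph{cuts} divides the time axis into \emph{pieces}, namely the cuts themselves and the open intervals that remain. The next theorem says that, during a piece, a few suitably chosen facilities confine the Voronoi cell of a point $a$ to one small set of clients.

\begin{theorem}\label{thm-guards}
There is an integer $C_0=C_0(d,s)$ with the following property. Let $P$ be a set of $n$ moving points, let $a\in P$, and let $M\ge1$ be an integer. There are at most $C_0n/M$ cuts such that every piece $I$ has a set $Z\subseteq P$ with $|Z|\le C_0M$ and at most $C_0$ \emph{guard sets}, each consisting of $M$ members of $P\setminus\{a\}$, that satisfy the following. For every $p\in P\setminus(Z\cup\{a\})$ there is a guard set $G$ with
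\[
|p(t)-g(t)|\le|p(t)-a(t)|\qquad\text{for all $g\in G$ and $t\in I$,}
\]
and the inequality is strict unless $p(t)=a(t)$.
\end{theorem}

To prove it, we make almost all distances from $a$ behave like monomials on each piece. This is done by clustering complex roots, in the spirit of well-separated decompositions~\cite{CK}.

\begin{lemma}\label{lem-roots}
Fix $\eta>0$. For a finite multiset $\Omega\subset\mathbb C$ and an integer $M\ge1$, there are $O(1+|\Omega|/M)$ cuts of $\RR$ with the following property. Each open piece $I$ has a real number $c\notin I$ such that, for all but $O(M)$ elements $z\in\Omega$, one of the functions $|t-z|$ and $|t-z|/|t-c|$ is positive on $I$ and varies there by a factor of at most $1+\eta$.
\end{lemma}

\begin{proof}
Call the elements of $\Omega$ roots. Choose $h=O(1+|\Omega|/M)$ real \emph{centers}, $h\ge1$, so that each open gap, bounded or not, contains the real parts of at most $M$ roots. Cut at the centers and at the midpoints of bounded gaps. By symmetry it suffices to treat the times $t=c+x$ with $0<x<L(c)/2$, where $c$ is a center and $L(c)\le\infty$ is the length of the gap to its right. For these times we discard the roots whose real part lies in that gap. Every other root satisfies $|t-z|\ge x$.

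Say that $z$ is \emph{near} $c$ if $\operatorname{Re}z\le c$ and $|z-c|<L(c)$. A root that is neither discarded nor near $c$ has $|z-c|\ge L(c)$. A root near $c$ is \emph{old} at $c$ if it is also near a center $c'<c$, and \emph{new} otherwise. Each root is new at no more than one center.

For $j\in\ZZ$, call $(c,j)$ \emph{busy} if $2^j\le L(c)$ and some center $c'$ has $2^j\le c-c'<2^{j+1}$. If $z$ is old at $c$ because of $c'$, then $|z-c'|<L(c')\le c-c'$, and so $c-c'\le|z-c|<2(c-c')$. Hence
\begin{equation}\label{eq-old}
2^j\le|z-c|<2^{j+2}\quad\text{for some busy pair }(c,j).
\end{equation}

There are at most $8h$ busy pairs. To see this, let $(c,j)$ charge $\ell/2^j$ to each gap of length $\ell$ between $c'$ and $c$. It charges at least $1$ in total. For fixed $j$, the centers that charge a given gap are at least $2^j$ apart and lie in an interval shorter than $2^{j+1}$, so there are at most two. A gap is charged only if $\ell<2^{j+1}$, so it receives at most $8$ altogether.

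The \emph{marks} of $c$ are $L(c)$ if it is finite, the numbers $2^j$ with $(c,j)$ busy, and every $M$th number in the sorted list of positive distances from $c$ to its new roots. There are $O(1+|\Omega|/M)$ marks in all. Let $B$ be a large constant. For each mark $y$, cut the range $y/B\le x\le By$, within $(0,L(c)/2)$, into $O(1)$ intervals whose endpoints have ratio at most $1+\eta$. On these, $|t-z|$ varies by a factor of at most $1+\eta$, because $|t-z|\ge x$.

Any other open piece has the form $x_0<x<x_1$, where $(x_0/B,Bx_1)$ contains no mark. Discard the at most $M$ new roots whose distance from $c$ lies in this last interval. By~\eqref{eq-old} and the choice of marks, each remaining root has $|z-c|\le4x_0/B$ or $|z-c|\ge Bx_1$. In the first case $|t-z|/|t-c|$ is within $4/B$ of $1$. In the second, $|t-z|/|z-c|$ is within $1/B$ of $1$. This suffices when $B$ is large.
\end{proof}

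\begin{proof}[Proof of Theorem~\ref{thm-guards}]
If $M\ge n$, take $Z=P$, with no cuts and no guard sets. Otherwise put $f_p=p-a$ for $p\ne a$. Apply Lemma~\ref{lem-roots}, with $(1+\eta)^s\le3/2$, to the at most $2sn$ roots of the nonzero polynomials $|f_p(t)|^2$. Each $f_p$ vanishes or changes sector at $O(1)$ times. Add $O(n/M)$ cuts so that every open piece contains at most $M$ such times, counted over all $p$.

Consider an open piece $I$. Put into $Z$ the $O(M)$ points $p$ that have such a time in $I$ or have an exceptional root. For every other $p\neq a$, factoring $|f_p|^2$ gives $v_p>0$ and $e_p\in\{0,\dots,2s\}$ with
\[
v_p|t-c|^{e_p/2}\le|f_p(t)|\le\tfrac32v_p|t-c|^{e_p/2}\qquad(t\in I).
\]
Divide these points into $O(1)$ classes according to $e_p$ and the sector of $f_p$, and sort each class by increasing $v_p$. Add the first $M$ members of each class to $Z$, or the whole class if it is smaller. If a class has further members, make its first $M$ a guard set. For a later member $p$ and a guard $g$ of its class we have $|f_g|\le\frac32|f_p|$ on $I$, so~\eqref{eq-sector} gives the strict inequality.

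For a piece $\{t\}$, classify by sector and sort by $|f_p(t)|$. The points with $f_p(t)=0$ form one more class, in which both sides of the inequality are zero.
\end{proof}

\section{Balanced Voronoi cells with few phases}\label{sec-main}

A \emph{schedule with $T$ phases} is a partition of $[0,\infty)$ into at most $T$ intervals, with one subset of $P$ for each. It is \emph{$k$-balanced} if each subset $k$-balances $P$ throughout its interval. Its \emph{size} is the size of its largest subset.

\begin{theorem}\label{thm-main}
Let $2\le k\le n$ and $T\ge1$ be integers, and put $F=\min\{n,k\ln(2+k/T)\}$.
\begin{enumerate}
\item[(a)] Every set of $n$ moving points in $\RR^d$ has a $k$-balanced schedule with $T$ phases and size $O(F)$.
\item[(b)] There are $n$ points moving linearly on a line, no three of which ever coincide, for which every such schedule has size $\Omega(F)$.
\end{enumerate}
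\end{theorem}

\subsection{The upper bound}

We take a random sample and repair its defects, using the fact that large defects are exponentially rare. This general scheme is due to Chazelle and Friedman~\cite{CF}; see also~\cite{CV}.

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Put $\mu=\ln(2+k/T)$, $m=\lfloor n/(4C_0\chi k)\rfloor$ and $b=2C_0m$. It suffices to achieve size $O(k\mu)$. If $m<\mu$ then $n=O(k\mu)$ and we use all of $P$. So assume $m\ge\mu$.

\emph{The phases.} Apply Theorem~\ref{thm-guards} to every $a\in P$ and every $M=2^im$, $i\ge0$. This gives $O(n^2/m)=O(nk)$ cuts, counted with multiplicity. Choose at most $T$ half-open phases, each with $O(nk/T)$ cuts in its interior. From now on we work in one phase.

The cuts belonging to $a$, for all $i$ together, divide the phase into pieces $I$. Call the pairs $(a,I)$ \emph{slots}. There are $O(n(1+k/T))=O(ne^\mu)$ slots. For each $i$, a slot inherits a set $Z$ and guard sets from the application with $M=2^im$.

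\emph{The sample.} Let $R$ contain each point of $P$ independently with probability $\mu/m$. The \emph{level} of a slot is the least $i$ such that $R$ meets all its guard sets for $M=2^im$. It exists because there are no guard sets once $M\ge n$. Let $Z(a,I)$ be the corresponding set $Z$, so that $|Z(a,I)|\le2^{i-1}b$. By Theorem~\ref{thm-guards}, for $p\ne a$ and $t\in I$,
\begin{equation}\label{eq-contain}
|p(t)-a(t)|<\dist(p(t),R(t))\quad\Longrightarrow\quad p\in Z(a,I).
\end{equation}
A slot has level $i\ge1$ with probability at most $C_0e^{-\mu2^{i-1}}$. The number $S_i$ of slots of level $i$ therefore satisfies
\begin{equation}\label{eq-decay}
\EE S_i=O\bigl(ne^{-\mu(2^{i-1}-1)}\bigr).
\end{equation}

\emph{The repairs.} Give each client $p$ a list $H(p)$, initially $R$. Let $\rho_p(t)$ be the distance from $p$ to the nearest member of $H(p)$ at time $t$, or $\infty$ if the list is empty. Repeat the following step as long as possible.

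Find a time $t$ in the phase, a point $q$, and $2b$ clients $p$ with $0<|p(t)-q|\le\rho_p(t)$ whose vectors $p(t)-q$ lie in one sector. Split them into the set $A$ of the $b$ nearest to $q$ and the set $B$ of the others. By~\eqref{eq-sector} and~\eqref{eq-contain}, for each $a\in A$ the slot $(a,I)$ with $t\in I$ satisfies $B\subseteq Z(a,I)$. In particular its level is not $0$. So for some $i\ge1$, at least $b/2^i$ of these $b$ slots have level $i$, and we \emph{charge} each of those once. Take a $2^{-i}$-net $N_B$ of $B$ of size $O(4^i)$ from Theorem~\ref{thm-net}, and add it to $H(p)$ for every $p\in B$.

We claim that a slot of level $i$ is charged fewer than $2^i$ times. Suppose that it is charged by a step with set $B$ and by a later step with data $B',q',t'$. If $B\cap B'\ne\emptyset$, let $p$ be its member farthest from $q'$ at time $t'$. By~\eqref{eq-sector}, the open ball with center $p(t')$ and radius $|p(t')-q'|$ contains all of $B\cap B'$ at that time. It contains no member of the current list $H(p)$, which includes $N_B$. Hence $|B\cap B'|<2^{-i}b$. If the slot were charged $2^i$ times, the corresponding sets $B$ would have a union of size at least
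\[
2^ib-\binom{2^i}{2}2^{-i}b>2^{i-1}b.
\]
They all lie in $Z(a,I)$, so this is impossible, and the claim follows.

Consequently there are at most $4^iS_i/b$ steps of level $i$, and the process stops. By~\eqref{eq-decay} and $\mu\ge\ln2$, the total size of the nets $N_B$ has expectation
\begin{equation}\label{eq-repairs}
O\Bigl(\sum_{i\ge1}16^i\,\EE S_i/b\Bigr)=O(n/b)=O(k).
\end{equation}
At the end, for all $q$ and all $t$ in the phase,
\begin{equation}\label{eq-final}
\#\{p:0<|p(t)-q|\le\rho_p(t)\}<2b\chi\le n/k.
\end{equation}
Let $N$ be the union of $R$ and the nets. It is nonempty by~\eqref{eq-final}, and $\dist(p(t),N(t))\le\rho_p(t)$, so it $k$-balances $P$ throughout the phase. As $\EE|R|=O(k\mu)$, some choice of $R$ gives $|N|=O(k\mu)$.
\end{proof}

\begin{corollary}\label{cor-linear}
Every set of $n$ moving points in $\RR^d$ has a $k$-balanced schedule with $k$ phases and size $O(k)$. In particular, every set of $n$ stationary points is $k$-balanced by $O(k)$ of its members.
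\end{corollary}

\subsection{The lower bound}

A \emph{test} is a pair $(t,I)$ of a time and a bounded open interval. A point $p$ moving on the line \emph{meets} the test if $p(t)\in I$. Both of our lower bounds end with the following step.

\begin{lemma}\label{lem-pad}
Consider $n_0\le n$ linear trajectories on a line and finitely many tests, each met by more than $4n_0/k$ of them. Replacing every trajectory by arbitrarily close copies, one obtains a set $P$ of $n$ linear trajectories, no three concurrent, with the following property. For each of the tests $(t,I)$, every set of points moving on the line that $k$-balances $P$ at time $t$ meets $(t,I)$.
\end{lemma}

\begin{proof}
Use $\lfloor n/n_0\rfloor$ or $\lceil n/n_0\rceil$ generically perturbed copies of each trajectory. As $\lfloor n/n_0\rfloor\ge n/(2n_0)$, each test is met by more than $2n/k$ clients. If no facility meets it, these clients all lie in the cells of the at most two facilities adjacent to $I$.
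\end{proof}

The proof shows that our lower bounds persist if only the cells of the facilities themselves must be balanced. For part~(b) we adapt the averaging argument of Hoshen and Samotij~\cite{HS} to random trajectories, so that one set of clients is hard in many separate periods.

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Put $\Lambda=F/k$. Any $n$ distinct stationary points need at least $k/2$ facilities, so we may assume that $\Lambda$ is large. Put
\[
r=\lfloor\Lambda/5\rfloor,\qquad L=\lceil e^{2r}\rceil,\qquad\kappa=\lfloor k/40\rfloor,\qquad n_0=2\kappa r.
\]
Then $n_0\le n$ and $2TL^2\le\kappa$. Divide the times $L,2L,\dots,2TL^2$ into $2T$ \emph{epochs} of $L$ consecutive times. The \emph{bins} of an epoch are the tests $(t,(j,j+1))$ with $t$ in the epoch and $j\in\{0,\dots,\kappa-1\}$.

Let $X$ consist of $n_0$ independent trajectories $at+b$, with $(a,b)$ uniform in $[0,1]\times[-\kappa,\kappa]$. One such trajectory meets a given bin with probability $\pi=1/(2\kappa)$. It meets two given bins with probability at most $\pi/L$: bins at the same time are disjoint, and bins at times $t\ne t'$ confine $(a,b)$ to a parallelogram of area $1/|t-t'|$.

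Fix an epoch. For a family $U$ of its bins, let $Y_U$ be the number of bins of $U$ met by a fresh random trajectory. Call a set of trajectories \emph{good} if it misses all bins of some nonempty $U$ with $\EE Y_U^2\le200(\EE Y_U)^2$. Subsets of good sets are good.

We first show that $X$ is good with probability at least $2/3$. Let $U$ be the family of all bins that $X$ misses. A bin lies in $U$ with probability $p=(1-\pi)^{n_0}\ge e^{-3r/2}$, so $pL\to\infty$ as $r\to\infty$. Two bins lie in $U$ with probability at most $(1-2\pi+\pi/L)^{n_0}\le e^{2r/L}p^2$. By Chebyshev's inequality, with probability $1-o(1)$ we have $|U|\ge pL\kappa/2$, that is, $\EE Y_U\ge pL/4$. The average of $\EE Y_U^2$ over $X$ is at most $pL+2p^2L^2\le3p^2L^2$. So $\EE Y_U^2\le12p^2L^2$ with probability at least $3/4$. When both events hold, $X$ is good.

Let $\delta>0$ be a small constant, and expose the trajectories in a fixed set of at most $\delta n_0$ indices. If they form a good set, choose a witness $U$ that depends only on them. Apply~\eqref{eq-tail} to the other trajectories, of which there are at least $n_0/2$. Except with probability $e^{-n_0/3200}$, they have at least $n_0\pi|U|/4=r|U|/4$ incidences with $U$, so some bin of $U$ is met by at least $r/4$ of them. There are at most $(e/\delta)^{\delta n_0}$ index sets. Hence, for small $\delta$, with probability at least $1/2$ the epoch is \emph{hard}: any $\delta n_0$ or fewer members of $X$ miss one of its bins that is met by at least $r/4$ members of $X$.

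Fix $X$ with at least $T$ hard epochs and with no trajectory through an endpoint of a bin. Apply Lemma~\ref{lem-pad} to the bins met by at least $r/4>4n_0/k$ members, with copies that meet the same bins as their originals. The phase boundaries split at most $T-1$ epochs, so some phase contains a hard epoch. That phase needs more than $\delta n_0=\Omega(F)$ facilities.
\end{proof}

\paragraph{Remark}
In particular, a schedule of size $O(k)$ may require $\Omega(k)$ phases when $n\ge k\ln k$. So the number of phases in Corollary~\ref{cor-linear} is also optimal.

\section{Facilities with trajectories of their own}\label{sec-free}

The preceding example is easy for facilities that need not be clients: $\kappa$ stationary ones meet all the bins. A different construction shows that this freedom does not help in general.

\begin{theorem}\label{thm-free}
For all integers $2\le k\le n$ there is a set $P$ of $n$ points moving linearly in $\RR$, no three of which ever coincide, with the following property. Every set of polynomials of degree at most $s$ that $k$-balances $P$ at all times has size $\Omega(\min\{n,k\log k\})$.
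\end{theorem}

Theorem~\ref{thm-main}(a) with $T=1$ shows that this is tight. In this section \emph{polynomial} means a real polynomial of degree at most $s$, and
\[
K=2(s+2)^2+13.
\]
The construction is recursive. Tiny copies of an example ride on carriers that collide $K$ at a time, which multiplies the number of clients in a short interval by $K$. A facility that does not follow a carrier attends so few collisions that it can be ignored. The logarithm of the number of clients must grow by essentially the same factor $K$, and this is why the exponent $K-1$ in the next lemma matters.

\subsection{The carriers}

Following Balogh and Solymosi~\cite{BSol}, we sparsify a grid at random and analyze it with containers.

\begin{lemma}\label{lem-carriers}
There is a constant $C$ such that the following holds for every sufficiently small $\beta>0$ and every integer $M\ge1$. Put $\lambda=\ln(1/\beta)$ and $\gamma=\beta^{K+2}$. There are a multiple $Q$ of $2M$ with $1/\gamma\le Q\le M^2\beta^{-C}$, a nonempty set $X$ of at most $Q$ linear functions mapping $[0,1]$ into $[0,Q]$, a number $\omega>0$, and finite sets of \emph{events}
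\[
E_i\subset\bigl([\tfrac iM,\tfrac{i+1}M)\cap\tfrac1Q\ZZ\bigr)\times\ZZ\qquad(0\le i<M),
\]
such that for every $i$:
\begin{enumerate}
\item[(i)] Exactly $K$ functions of $X$, called its members, pass through each event.
\item[(ii)] A polynomial $z$ passes through at most $1/(\omega|X|)$ events of $E_i$, and through at most $\gamma/(\omega|X|)$ if $z\notin X$.
\item[(iii)] For every $G\subseteq X$, the number $e_i(G)$ of events of $E_i$ with all members in $G$ satisfies
\[
\omega\,e_i(G)\ge\bigl(|G|/|X|-\beta\bigr)\,\beta^{K-1}\lambda^{-C}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
A=\lceil\beta^{-2}\rceil,\quad\ell=\lceil\lambda^3/(\beta\gamma)\rceil,\quad L=\ell^{K-1},\quad D=ML\lceil\gamma^{-2K}\rceil,\quad W=AMD,\quad Q=2W.
\]
The bounds on $Q$ hold, and also $Q\le2D^3$ and $D\gamma^K\ge\sqrt D$. Let $V$ be the set of functions $aMDt+b$ with $a\in\{1,\dots,A\}$ and $b\in\{1,\dots,W\}$. A \emph{grid point} is a pair $(t,y)$ with $t\in[0,1)\cap\frac1{MD}\ZZ$ and $y\in\{1,\dots,2W\}$. At each grid time every function of $V$ is at a grid point, and at most $A$ of them share one. Each \emph{window} $[\frac iM,\frac{i+1}M)$ has $D$ grid times, which we divide into \emph{runs} of $L$ times.

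Let $X$ contain each function of $V$ independently with probability $\gamma/A$. We show that the following hold with probability tending to $1$ as $\beta\to0$, uniformly in $M$.
\begin{enumerate}
\item[(P1)] $\gamma W/2\le|X|\le2\gamma W$.
\item[(P2)] For $j\in\{K-1,K\}$ and every polynomial $z$, each window has at most $7KsD\gamma^j$ grid points that lie on $z$ and on at least $j$ functions of $X\setminus\{z\}$.
\item[(P3)] For every run, a subset of $X$ with no $K$ functions concurrent at a time of that run has size less than $\beta\gamma W/4$.
\end{enumerate}

Property (P1) follows from Chernoff's bound. For (P2), put $u=\lceil6D\gamma^j\rceil$. A function other than $z$ meets $z$ at most $s$ times. So if (P2) fails for $z$, a greedy choice gives $u$ grid points on $z$ in one window, with pairwise disjoint $j$-subsets of $X$ through them. This has probability at most $\binom Du\gamma^{ju}\le2^{-u}\le2^{-\sqrt D}$. Only polynomials through at least $s+1$ grid points matter, and there are at most $Q^{2s+2}$ of them. A union bound proves (P2).

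For (P3), fix a run and consider a set $V'\subseteq V$ of size $v>\beta AW/20$. Put $h=\lfloor v/(4W)\rfloor\ge K$. At each time of the run, divide the functions of $V'$ through each grid point into groups of size $h$, leaving fewer than $h$ unused. At each time the groups cover at least $v-2Wh\ge v/2$ functions. Form a hypergraph on $V'$ whose edges are the $K$-subsets of the groups, making all choices depend only on $V'$. Two functions share at most one group, so the number $e$ of edges satisfies
\[
\frac ev\ge\frac L{2K}\binom{h-1}{K-1}.
\]
Every degree is at most $L\binom{h-1}{K-1}\le2Ke/v$. For $2\le j\le K$, any $j$ vertices lie together in at most
\[
\binom{h-j}{K-j}\le\Bigl(\frac Kh\Bigr)^{j-1}\binom{h-1}{K-1}\le2K\Bigl(\frac K{h\ell}\Bigr)^{j-1}\frac ev
\]
edges. Thus Theorem~\ref{thm-container} applies with $q=10^6K^6/(h\ell)<1$, for which $qv=\Theta(W/\ell)$ is large.

Let $G\subseteq V$ have no $K$ functions concurrent in the run. Start with $V'=V$, and repeatedly apply the theorem to the independent set $G\cap V'$ and replace $V'$ by $\varphi(S)$. After at most $J=O(\lambda)$ rounds we reach a set $V^*$ of size at most $\beta AW/20$. It is determined by the sequence $S_1,S_2,\ldots\subseteq G$ of sets produced, and $G\subseteq V^*\cup\bigcup_jS_j$. Moreover $\sum_j|S_j|\le f$ for a fixed integer $f=\Theta(\beta\gamma W/\lambda^2)$.

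A given union $\bigcup_jS_j$ arises from at most $(3J)^f$ sequences. So the expected number of possible sequences contained in $X$ is at most
\[
(3J)^f\sum_{j\le f}\frac{(\gamma W)^j}{j!}\le\Bigl(\frac{9J\gamma W}f\Bigr)^f=\exp\bigl(O(\beta\gamma W/\lambda)\bigr).
\]
If (P3) fails, then for one of these sequences $X$ also contains at least $\beta\gamma W/4-f\ge\beta\gamma W/5$ functions of $V^*\setminus\bigcup_jS_j$. For a fixed sequence this count is independent of the event $\bigcup_jS_j\subseteq X$ and has mean at most $\beta\gamma W/20$. By Chernoff's bound, the total failure probability for the run is $\exp(-\Omega(\beta\gamma W))$. There are at most $W$ runs and $\beta\gamma W\ge\sqrt W$, so (P3) follows.

Fix $X$ satisfying (P1)--(P3). Let $E_i$ consist of the grid points of window $i$ that lie on exactly $K$ functions of $X$, and put $\omega=1/(7KsD\gamma^{K-1}|X|)$. Then (i) is clear, and (ii) follows from (P2).

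For (iii), consider a run in window $i$. Delete from $G$ every function through a grid point of the run that lies on more than $K$ functions of $X$. Delete also one member of each event of the run whose members all lie in $G$. By (P1) and (P3), at most $\beta|X|/2$ functions remain. Sum over the $D/L$ runs, and bound the deletions of the first kind by (P2) with $j=K$. This gives
\[
e_i(G)\ge\frac DL\Bigl(|G|-\frac{\beta|X|}2\Bigr)-7KsD\gamma^K|X|\ge\frac DL\bigl(|G|-\beta|X|\bigr),
\]
since $L\gamma^K=O(\beta^3\lambda^{3K})$. Finally $L\gamma^{K-1}=O((\lambda^3/\beta)^{K-1})$, which yields (iii).
\end{proof}

\subsection{The recursion}

\begin{definition}
An \emph{$(r,\theta,\alpha,M)$-gadget} consists of $\nu$ linear functions, not necessarily distinct, where $1\le\nu\le M$, and finitely many \emph{gates} with nonnegative weights of sum at most $1$. A gate is a rectangle $[\frac iM,\frac{i+1}M]\times I$, with $i\in\{0,\dots,M-1\}$ and $I\subseteq[-1,1]$ a closed interval. A polynomial \emph{hits} a gate if its graph intersects it. We require:
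\begin{enumerate}
\item[(G1)] For each gate, at least $r$ of the functions stay in $I$, at distance at least $1/M$ from its endpoints, during the whole time interval of the gate.
\item[(G2)] Every polynomial hits gates of total weight at most $r/\nu$.
\item[(G3)] For any fewer than $\theta\nu$ polynomials, the gates hit by none of them have total weight at least $\alpha$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-step}
Suppose that an $(r,\theta,\alpha,M)$-gadget exists, with $r\ge1$, $0<\theta\le1$ and $\alpha$ sufficiently small. Apply Lemma~\ref{lem-carriers} with this $M$ and $\beta=\alpha/(8r)$. Then there is a $(Kr,\theta',\alpha',M')$-gadget with
\[
\theta'=\Bigl(1-\frac1{4r}\Bigr)\theta,\qquad\alpha'=\tfrac12\beta^K\lambda^{-C},\qquad M'=Q^{(s+2)^2+6}.
\]
\end{lemma}

\begin{proof}
Put $\eta=Q^{-(s+2)^2}$. The new functions are $x+\eta p$, where $x\in X$ and $p$ is an old function. Their number is $\nu'=\nu|X|\le Q^2$.

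\emph{Rounding.} We claim that every polynomial $f$ has a polynomial $z_f$ such that
\begin{equation}\label{eq-round}
t\in[0,1]\cap\tfrac1Q\ZZ,\quad y\in\ZZ,\quad|f(t)-y|\le\eta\qquad\Longrightarrow\qquad z_f(t)=y.
\end{equation}
The pairs $(t,y)$ on the left have distinct times. If there are at most $s+1$ of them, interpolate. Otherwise take any $s+2$ of them, say $(u_j/Q,y_j)$. The divided difference $\sum_jy_j/\prod_{l\ne j}(u_j-u_l)$ has absolute value at most $(s+2)\eta$, because the corresponding one for $f$ vanishes. It is also an integer multiple of $1/\prod_{j<l}|u_j-u_l|$, which exceeds $(s+2)\eta$. So it is zero, and the polynomial through $s+1$ of the pairs passes through all of them. This proves the claim. Write $\hat f=(f-z_f)/\eta$.

\emph{Segments.} For each old gate $g=[\frac iM,\frac{i+1}M]\times I$ and each event $(t,y)\in E_i$, form the vertical segment $\{t\}\times(y+\eta I)$ and give it weight $\omega\wt(g)$. By (i) and (ii) we have $\omega|E_i|\le1$, so the total weight is at most $1$. If $f$ hits this segment, then~\eqref{eq-round} shows that $z_f$ passes through $(t,y)$ and $\hat f$ hits $g$. Hence, by (G2) and (ii),
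\begin{equation}\label{eq-one}
\text{$f$ hits segments of weight at most $r/\nu'$, and at most $\gamma r/\nu'$ if $z_f\notin X$.}
\end{equation}

Let $N$ be a set of fewer than $\theta'\nu'$ polynomials. For $x\in X$ put $N_x=\{\hat f:f\in N,\ z_f=x\}$, and for an old gate $g$ put $G_g=\{x\in X:\text{no member of $N_x$ hits }g\}$. At least $|X|/(4r)$ functions $x$ have $|N_x|<\theta\nu$. So (G3) gives
\[
\sum_g\wt(g)\,\frac{|G_g|}{|X|}\ge\frac\alpha{4r}=2\beta.
\]
Consider the segments formed from a gate $g$ and an event with all members in $G_g$. By (iii), their total weight is at least $(2\beta-\beta)\beta^{K-1}\lambda^{-C}=2\alpha'$. No $f\in N$ with $z_f\in X$ hits any of them. By~\eqref{eq-one}, the other members of $N$ together hit weight at most $\gamma r\le\beta^{K+1}$. Thus
\begin{equation}\label{eq-all}
\text{the segments missed by $N$ have weight at least $2\alpha'-\beta^{K+1}$.}
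\end{equation}

\emph{New gates.} Put $w=\eta/Q^2$. Widen each segment to $[t,t+w]\times(y+\eta I)$, and divide it into $Q^4$ gates of width $1/M'$ that share its weight equally. The interval $[t,t+w]$ lies in the time interval of the old gate, and during it a carrier moves by at most $Qw=\eta/Q$. So $Kr$ new functions stay in $y+\eta I$ at distance at least $\eta/M-\eta/Q\ge\eta/Q$ from its endpoints.

For each $\sigma\in[0,w]$, the bounds~\eqref{eq-one} and~\eqref{eq-all} apply to the shifted polynomials $f(\cdot+\sigma)$. A nonconstant $f$ takes an endpoint value of $y+\eta I$ at most $2s$ times. Hence, in all but $4s$ of the $Q^4$ gates of a segment, $f$ is inside the interval either at all times or at none. Averaging over $\sigma$, we find that one polynomial hits new gates of weight at most
\[
r/\nu'+4s/Q^4\le Kr/\nu',
\]
and that $N$ misses new gates of weight at least
\[
2\alpha'-\beta^{K+1}-4s|N|/Q^4\ge\alpha'.
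\]
Here we used $|N|\le\nu'\le Q^2$ and $Q\ge\beta^{-K-2}$. This proves (G2) and (G3). Finally, divide all positions by $2Q$. The intervals then lie in $[-1,1]$, and the margin is at least $\eta/(2Q^2)\ge1/M'$, which proves (G1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
The zero function and the gate $[0,1]\times[-1,1]$ of weight $1$ form a $(1,1,\alpha_0,1)$-gadget for any small constant $\alpha_0$. Iterating Lemma~\ref{lem-step} gives $(K^j,\theta_j,\alpha_j,M_j)$-gadgets with $\theta_j\ge1-\sum_{i\ge0}1/(4K^i)\ge1/2$. The numbers $\lambda_j=\ln(8K^j/\alpha_j)$ satisfy
\[
\lambda_{j+1}\le K\lambda_j+C\ln\lambda_j+O(j+1).
\]
This first gives $\ln\lambda_j=O(j+1)$, and then, after dividing by $K^{j+1}$ and summing, $\lambda_j=O(K^j)$. By the bound on $Q$ and the choice of $K$,
\[
\ln M_{j+1}\le(K-1)\ln M_j+O(\lambda_j).
\]
Therefore $\ln M_j\le C_1K^j$ for a constant $C_1\ge1$.

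Put $\Lambda=\min\{n/k,\ln k\}$. As before, we may assume that $\Lambda$ is large. Take the largest $r=K^j$ with $C_1r\le\Lambda/2$. Then $r=\Theta(\Lambda)$, and the corresponding gadget has $\nu\le\sqrt k$ functions. From each gate form a test, using its initial time and the interior of its interval. Take $m=\lfloor rk/(5\nu)\rfloor$ copies of the functions and tests, translated in space by $B,B^2,\dots,B^m$.

If $B$ is large enough, no polynomial meets tests of $s+2$ different copies. Such tests would have distinct times, taken from a fixed finite set. The divided difference of the polynomial at those times would be dominated by the term from the highest copy, and so could not vanish.

Now consider fewer than $m\nu/(2s+2)$ polynomials. For some copy, fewer than $\nu/2$ of them meet any of its tests. By (G3), one of its tests is met by none. On the other hand, there are $n_0=m\nu\le rk/5\le n$ functions, and each test is met by at least $r>4n_0/k$ of them. Lemma~\ref{lem-pad} gives a set $P$ that needs at least $m\nu/(2s+2)=\Omega(k\Lambda)$ facilities.
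\end{proof}

\section{Optimal interference for moving transmitters}\label{sec-interference}

We use the model of~\cite{DC}. At time $t$ each sensor $p$ has a target $f(p,t)\in P$, and it transmits in the closed ball centered at $p(t)$ that just reaches the target. Two sensors are adjacent if each lies in the ball of the other. The \emph{interference} is the largest number of balls with a common point, and a \emph{combinatorial change} is a change of one target.

Some stationary sets force interference $\Omega(\sqrt n)$ in every connected network~\cite{RWZ}. Coinciding sensors all cover their common position, so the hypothesis of the next theorem is necessary.

\begin{theorem}\label{thm-interference}
Let $P$ be a set of $n$ moving points in $\RR^d$ such that only $O(\sqrt n)$ of them ever share a position. There is an assignment of targets with $O^*(n^{3/2})$ combinatorial changes in total such that, at all times, the network is connected, has diameter at most three, and has interference $O(\sqrt n)$.
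\end{theorem}

\begin{proof}
Assume that $n$ is large, and run the proof of Theorem~\ref{thm-main}(a) with $k=T=\lceil\sqrt n\rceil$. Fix a phase. It has $O(n)$ slots. The level of a slot $(a,I)$ is independent of the event $a\in R$, since guard sets do not contain $a$. Also $\EE|Z(a,I)|=O(m)$. Hence
\[
\EE\sum_{a\in R}\sum_I|Z(a,I)|=O(n).
\]
By Markov's inequality and~\eqref{eq-repairs}, we can choose a nonempty $R$ of size $O(k)$ for which this sum is $O(n)$ and the nets $N_B$ have total size $O(k)$. Call the $O(\sqrt n)$ members of $N$ \emph{hubs}.

For a non-hub $p$, let $H'(p)\subseteq H(p)$ consist of the nets added to $H(p)$ and of those $a\in R$ with $p\in Z(a,I)$ for some $I$. Each net was added to $b$ lists, so
\[
\sum_p|H'(p)|=O(bk+n)=O(n).
\]
Suppose that $a$ is a nearest member of $R$ to $p$ at some time of the phase, and that their positions differ. The strict inequality in Theorem~\ref{thm-guards} then gives $a\in H'(p)$. So the distance from $p$ to $H'(p)$ equals $\rho_p(t)$ at all but finitely many times, and by continuity throughout the phase.

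Let each non-hub $p$ target its nearest member of $H'(p)$. Let each hub $a$ target its farthest member of $N\cup\{p:a\in H'(p)\}$. The hubs form a clique, and each non-hub is adjacent to its target. A point $q$ is covered by $O(\sqrt n)$ hubs, by $O(\sqrt n)$ sensors located at $q$, and, by~\eqref{eq-final}, by at most $n/k$ other sensors.

Each target is the nearest or farthest member of a list that is fixed during the phase, and the lists have total length $O(n+k^2)=O(n)$. Squared distances are polynomials of degree at most $2s$. By the Davenport--Schinzel bound on envelopes~\cite{SA}, a list of length $u$ causes $O^*(u)$ changes. So a phase has $O^*(n)$ changes, including at most $n$ at its start. There are at most $\lceil\sqrt n\rceil$ phases.
\end{proof}

\section{Other Applications}\label{sec-other}

\subsection{Stationary sensors}

Halld\'orsson and Tokuyama~\cite{HT} obtained interference $O(\sqrt n)$ in the plane and $O(\sqrt{n\log n})$ for $d\ge3$. Theorem~\ref{thm-interference}, applied to constant trajectories, closes this gap.

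\begin{corollary}
For every fixed $d$, any $n$ distinct points in $\RR^d$ admit a connected network with interference $O(\sqrt n)$.
\end{corollary}

\subsection{Weak $\eps$-nets in the plane}

\begin{corollary}\label{cor-weak}
For every sufficiently small $\eps>0$ there is a finite planar set for which every weak $\eps$-net with respect to strips has size $\Omega(\frac1\eps\log\frac1\eps)$. The same holds for triangles and for rectangles of arbitrary orientation.
\end{corollary}

\begin{proof}
Use the construction for Theorem~\ref{thm-free} with $s=1$, $k=\lfloor1/\eps\rfloor$ and $n=k^2$. Identify the function $at+b$ with the point $(a,b)$. A test $(t,I)$ becomes the open strip $\{(a,b):at+b\in I\}$. Each of these strips contains more than $2n/k\ge\eps n$ of the points, and meeting all of them requires $\Omega(k\log k)$ points of the plane. Finally, every finite subset of an open strip is contained in a triangle, and in a rectangle, that lies inside the strip.
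\end{proof}

By the theorem of Haussler and Welzl, these bounds are tight.

\section{Conclusion}\label{sec-conclusion}

The logarithm in the bound of De~Carufel et al.\ can be traded, at a rate now known up to constants, for changes in the set of facilities. It cannot be removed by giving fixed facilities their own trajectories of bounded degree.

Three questions are not answered here. We have not determined the optimal size when both relaxations are allowed together, for intermediate values of $T$. Corollary~\ref{cor-weak} does not cover weak nets for lines, because the recursion needs gates of positive width. Lastly, we do not know whether interference $O(\sqrt n)$ can be maintained with substantially fewer than $n^{3/2}$ changes.

\end{document}
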